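# Energy barrier in the two-Higgs model with light Higgs bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy barrier between topologically distinct vacua is studied analytically in a two-doublet model in which one Higgs boson has standard model couplings. For every mass spectrum we give an explicit domain of stable potentials in which the barrier lies strictly below the Klinkhamer-Manton sphaleron. For custodially symmetric potentials we prove that a pair of winding bisphalerons of lower energy exists. No heavy Higgs boson is needed: all the scalar masses may equal 125 GeV. We also determine the lowest barrier compatible with given masses.

## 1 Introduction

The anomalous violation of baryon number in the electroweak theory [1] proceeds over an energy barrier between inequivalent vacua [2]. In the model with one Higgs doublet (1HSM) the top of the barrier is usually identified with the sphaleron of Klinkhamer and Manton (KM) [3]. Parity-conjugate pairs of solutions with lower energy, the bisphalerons, are known in that model only for Higgs masses above $12M_W$ [4,5].

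With two doublets (2HSM) the threshold is lower. Bachas, Tinyakov and Tomaras [6] found winding bisphalerons for equal Higgs masses above about $5.5M_W$. Kleihaus [7] mapped the bifurcation for a potential with no direct coupling between the doublets. He found that the heavier Higgs boson must weigh at least 260 GeV, and at least 350 GeV if the lighter one weighs 90 GeV. He asked whether more general potentials let bisphalerons dominate at physically relevant parameters.

Later work also required a heavy boson. For a much larger family of potentials, Grant and Hindmarsh [8] found such solutions when the neutral masses are widely split, particularly when one exceeds about $6M_W$. The gain in energy was about 1%. Brihaye [9] added one direct coupling. For a lighter Higgs mass of $3M_W$ and $\tan\beta=1$ it lowered the critical mass from $7.1M_W$ to $6.2M_W$. He suggested that terms involving the charged scalars might lower it further. All these results are numerical.

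Here we prove that there is no mass threshold once the doublets are suitably coupled. The instability is driven by the curvature of the potential at vanishing Higgs fields. In the potential of [6,7] this curvature is fixed by the Higgs masses, but in general it is an independent parameter. When it is sufficiently negative, the second doublet condenses in the core of the sphaleron, by the mechanism known from superconducting strings [10].

Sect. 2 presents the model and defines the barrier. Sect. 3 contains the ansatz and the paths between vacua. The results are stated and proved in Sect. 4. No numerical solution enters the proofs.

## 2 The model

As in [6–9] we set $\theta_W=0$ and consider

$$
\mathcal L=-\tfrac14F^a_{\mu\nu}F^{a\,\mu\nu}+\sum_{p=1,2}(D_\mu\Phi_p)^\dagger D^\mu\Phi_p-V,\qquad D_\mu=\partial_\mu-\tfrac i2g\tau^aV^a_\mu .
$$

We use the inert doublet potential [11],

$$
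\begin{aligned}
V={}&\tfrac12Z_1\big(|\Phi_1|^2-\tfrac12v^2\big)^2+Y_2|\Phi_2|^2+\tfrac12Z_2|\Phi_2|^4+Z_3|\Phi_1|^2|\Phi_2|^2\\
&+Z_4|\Phi_1^\dagger\Phi_2|^2+Z_5\,\mathrm{Re}\big[(\Phi_1^\dagger\Phi_2)^2\big].
\end{aligned}\tag{1}
$$

In the vacuum $|\Phi_1|^2=v^2/2$, $\Phi_2=0$, the boson $h$ contained in $\Phi_1$ has the tree-level couplings of the standard model. The masses are $M_W=gv/2$ and

$$
M_h^2=Z_1v^2,\qquad M_\pm^2=Y_2+\tfrac12Z_3v^2,\qquad M_{H,A}^2=M_\pm^2+\tfrac12(Z_4\pm Z_5)v^2 .
$$

The classical solutions depend on six independent parameters,

$$
\rho=\frac{M_h}{M_W},\qquad m_{H,A,\pm}=\frac{M_{H,A,\pm}}{M_W},\qquad \mu^2=-\frac{Y_2}{M_W^2},\qquad \kappa=\frac{Z_2v^2}{2M_W^2}.
$$

We take the masses and $\kappa$ positive, and $\mu^2\ge0$.

Put $\vec x=M_W\vec r$, $\Phi_p=v\varphi_p/\sqrt2$ and $A_i^a=gV_i^a/M_W$. In units of $M_W/\alpha_W$ the static energy is

$$
E=\int\frac{d^3x}{4\pi}\Big[\tfrac14F^a_{ij}F^a_{ij}+2|D_i\varphi_1|^2+2|D_i\varphi_2|^2+\mathcal V\Big],
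$$

where

$$
\mathcal V=\tfrac12\rho^2(1-|\varphi_1|^2)^2-2\mu^2(1-|\varphi_1|^2)|\varphi_2|^2+\kappa|\varphi_2|^4+2\mathcal M,\tag{2}
$$

$$
\mathcal M=m_H^2(\mathrm{Re}\,\varphi_1^\dagger\varphi_2)^2+m_A^2(\mathrm{Im}\,\varphi_1^\dagger\varphi_2)^2+m_\pm^2\big(|\varphi_1|^2|\varphi_2|^2-|\varphi_1^\dagger\varphi_2|^2\big).
$$

With $\rho_*^2=\rho^2-2\mu^4/\kappa$, completing the square gives

$$
\mathcal V=\tfrac12\rho_*^2(1-|\varphi_1|^2)^2+\kappa\Big(|\varphi_2|^2-\frac{\mu^2}{\kappa}(1-|\varphi_1|^2)\Big)^2+2\mathcal M .\tag{3}
$$

We assume throughout that

$$
\rho_*^2>0,\qquad\text{that is,}\qquad Z_2>\frac{4Y_2^2}{v^2M_h^2}.\tag{4}
$$

This is the known condition [12] for the vacuum to be the only global minimum, up to gauge transformations. It can be met for any masses and any $\mu$.

The potential of [6,7] with $\tan\beta=1$ and equal masses lies on the boundary of this family. Its doublets are proportional to $\varphi_1\pm\varphi_2$, and it has $m_A=m_\pm=0$, $m_H=\rho$ and $\mu^2=\kappa=\rho^2/2$.

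Let $e=(0,1)^T$. A *path* is a family of configurations, continuous in the Sobolev norm $W^{1,2}$, which all equal the vacuum $(A,\varphi_1,\varphi_2)=(0,e,0)$ outside a common ball. It starts at this vacuum and ends at its image under a gauge transformation of winding number $\pm1$. The *barrier* is

$$
B=\inf_{\text{paths}}\ \max E .
$$

No symmetry is imposed on the paths. We write $B_1(\rho)$ for the same quantity in the 1HSM with mass ratio $\rho$.

## 3 Spherical symmetry

Consider the ansatz

$$
A_i^a=\frac{2f(x)}{x}\epsilon_{aij}\hat x_j,\qquad \varphi_1=K(x)\,i\hat x\cdot\vec\tau\,e,\qquad \varphi_2=L(x)\,e,\tag{5}
$$

$$
f(0)=0,\qquad f(\infty)=K(\infty)=1,\qquad L(\infty)=0 .
$$

For $L=0$ this is the KM ansatz, which is consistent for all parameters. For $L\ne0$ it is consistent in the custodially symmetric case $m_A=m_\pm=m$. Indeed, the general spherical ansatz of [6,7] is then the fixed set of rotations combined with gauge and custodial rotations. The fields (5) form the part of it that is invariant under parity combined with $\varphi_1\to-\varphi_1$.

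The energy becomes

$$
\begin{aligned}
E[f,K,L]=\int_0^\infty\!dx\,\Big\{&4f'^2+\frac{8f^2(1-f)^2}{x^2}+2x^2(K'^2+L'^2)+4(1-f)^2K^2+4f^2L^2\\
&+x^2\big[\tfrac12\rho^2(1-K^2)^2-2\mu^2(1-K^2)L^2+2m^2K^2L^2+\kappa L^4\big]\Big\}.
\end{aligned}\tag{6}
$$

We minimize it directly, as was done for the 1HSM in [13].

**Lemma 1.** *The functional (6) has a minimizer with $0\le f,K\le1$ and $L\ge0$. The same holds under the constraint $L=0$. In both cases (5) is a smooth solution of the field equations.*

*Proof.* The energy does not increase if we replace $K,L$ by $|K|,|L|$, truncate $f$ to $[0,1]$, truncate $K$ at $1$, or truncate $L$ at $\mu/\sqrt\kappa$. So we may take a minimizing sequence with values in these ranges.

Since $\mathcal V\ge0$, the Cauchy–Schwarz inequality gives

$$
f^2\le \frac{Ex}{4},\qquad (1-K)^2+L^2\le \frac{E}{2x}.
$$

A subsequence converges uniformly, and weakly in $W^{1,2}$, on compact subintervals of $(0,\infty)$. By weak lower semicontinuity and Fatou's lemma, the energy of the limit is at most the infimum. The displayed bounds preserve three of the boundary conditions. The fourth, $f(\infty)=1$, holds because $f'$ and $(1-f)K$ are square integrable.

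The limit is therefore a minimizer and solves the equations for $x>0$. By Hardy's inequality the fields (5) lie in $W^{1,2}_{\rm loc}(\mathbb R^3)$. A point has zero capacity, so they are weak solutions on all of $\mathbb R^3$. Since $\partial_iA_i^a=0$, the system is elliptic, and standard regularity theory gives smoothness. ∎

The minimizer with $L=0$ is the KM sphaleron. We denote its energy by $E_s(\rho)$.

To bound the barrier we use a path in three stages, of the kind introduced in [14]. The masses are now arbitrary. Let $U_t=\exp(it\,\hat x\cdot\vec\tau)$ for $0\le t\le\pi$, fix $C\in SU(2)$, and set

$$
\tfrac i2\tau^aA_i^a=f\,\partial_iU_t\,U_t^{-1},\qquad \varphi_1=KU_te,\qquad \varphi_2=LCe .\tag{7}
$$

At $t=\pi/2$ and $C=1$ this is (5). With $s=\sin t$, and $\langle\cdot\rangle$ the angular average, the energy is

$$
\begin{aligned}
E(t)=\int_0^\infty\!dx\,\Big\{&4s^2f'^2+\frac{8s^4f^2(1-f)^2}{x^2}+2x^2(K'^2+L'^2)\\
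&+4s^2\big[(1-f)^2K^2+f^2L^2\big]+x^2\langle\mathcal V\rangle\Big\}.
\end{aligned}\tag{8}
$$

**Lemma 2.** *If the fields (5) are smooth and have finite energy, then $B\le\max_tE(t)$.*

*Proof.* Cut off $1-f$, $1-K$ and $L$ smoothly between $R/2$ and $R$. As $R\to\infty$, the resulting change in $E(t)$ tends to zero uniformly in $t$.

At $t=0$ and $t=\pi$ the gauge field vanishes. There we continue the family by the rescaling $\varphi_p(\vec x/\ell)$, with $\ell$ decreasing from 1 to 0. The gradient energy scales as $\ell$ and the non-negative potential energy as $\ell^3$. The energy thus decreases to zero, and $\varphi_1$ tends to $e$ and $-e$ respectively.

Finally apply the gauge transformation $\exp(-it\zeta(x)\,\hat x\cdot\vec\tau)$, where $\zeta=0$ near the origin and $\zeta=1$ for $x\ge R$. All configurations then equal the vacuum for $x\ge R$. The last one is its transform by $\exp(i\pi(1-\zeta)\hat x\cdot\vec\tau)$, which has winding number $\pm1$. ∎

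For $L=0$, the energy (8) increases strictly with $s^2$. In particular $B_1(\rho)\le E_s(\rho)$.

## 4 Analytical results

### 4.1 1HSM

The KM profiles satisfy $R_1=R_2=0$, where

$$
\begin{aligned}
R_1[f,K]&=-f''+\frac{2f(1-f)(1-2f)}{x^2}-(1-f)K^2,\\
R_2[f,K]&=-(x^2K')'+2(1-f)^2K-\tfrac12\rho^2x^2(1-K^2)K .
\end{aligned}
$$

Hyperbolic functions have been used as fits to these profiles [15]. We show that with suitable constants they are rigorous bounds. Define

$$
\sigma_-=\min\Big(1,\frac\rho2\Big),\qquad \sigma_+=\max\Big(1,\frac{4\rho}{\sqrt{39}}\Big).
$$

For $M_W=80.4$ GeV and $M_h\le125.5$ GeV one has $\sigma_+=1$.

**Lemma 3.** *The KM sphaleron obeys*

$$
1-\mathrm{sech}(\sigma_-x)\le f\le1-\mathrm{sech}\big(\sqrt{3/2}\,\sigma_+x\big),\qquad
\tanh(\sigma_-x)\le K\le\tanh\big(\tfrac98\sigma_+x\big),\tag{9}
$$

*and $2f^2/x^2\le\frac9{20}\sigma_+^2$.*

*Proof. Step 1: comparison functions.* For $0<b\le a$ put $y=ax$, $z=bx$, $w=\mathrm{sech}\,y$ and $T=\tanh z$. For the pair $(\bar f,\bar K)=(1-w,T)$, differentiation gives

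$$
R_1=w(a^2G-T^2),\qquad G=1-2w^2+(2w-1)\frac{2(1-w)}{y^2},
$$

$$
R_2=2T(1-T^2)\Big[z^2-z\coth z+\frac{\cosh^2z}{\cosh^2y}-\frac{\rho^2x^2}4\Big].
$$

Comparing power series term by term, we have

$$
1+\frac{y^2}{12}\le\frac{2(\cosh y-1)}{y^2}\le1+\frac{\cosh y-1}6 .
$$

Multiply by $w$ and use $1-w\le y^2/2$. It follows that, for some $\theta=\theta(y)\in[w,1]$,

$$
\frac{2(1-w)}{y^2}=w+\frac\theta6(1-w),\qquad G=(1-w)\Big[1+\frac\theta6(2w-1)\Big].\tag{10}
$$

*Step 2: supersolutions.* Take $a=\sqrt{3/2}\,\sigma$ and $b=\frac98\sigma$, so that $a^2/b^2=32/27$. Convexity gives $\sinh z\le(b/a)\sinh y$, and hence

$$
T^2\le\frac{1-w^2}{1+\frac5{27}w^2}.
$$

We claim that $\frac32G\ge T^2$. By (10) it suffices to show

$$
\big[6+\theta(2w-1)\big](27+5w^2)-108(1+w)\ge0 .
$$

For $w\le\frac12$ we use $\theta\le1$, and the left side is at least $27(1-2w)$. For $w\ge\frac12$ we use $\theta\ge w$, and it is at least

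$$
3(4w-3)(7w-6)+5w^3(2w-1).
$$

The first term is negative only for $\frac34<w<\frac67$. There it is at least $-\frac{27}{112}$, while the second term exceeds 1. This proves the claim.

For $R_2$ we use $z\coth z\le1+z^2/3$ and

$$
\frac{\cosh^2z}{\cosh^2y}=\exp\Big(-2\int_z^y\tanh u\,du\Big)\ge1-(y^2-z^2).
$$

The bracket in $R_2$ is then at least $\frac53z^2-y^2-\frac14\rho^2x^2$. Altogether,

$$
R_1\ge(\sigma^2-1)\,wT^2,\qquad R_2\ge\tfrac12\big(\tfrac{39}{16}\sigma^2-\rho^2\big)x^2T(1-T^2).\tag{11}
$$

*Step 3: subsolutions.* Take $a=b=\sigma$. Then (10) gives $G\le1-w^2=T^2$. Together with $z\coth z\ge1$ this yields

$$
R_1\le(\sigma^2-1)\,wT^2,\qquad R_2\le\tfrac12(4\sigma^2-\rho^2)\,x^2T(1-T^2).\tag{12}
$$

*Step 4: the endpoints.* The strong maximum principle gives $0<f,K<1$ for $x>0$. For any profiles $f=f_2x^2+f_4x^4+\dots$ and $K=k_1x+k_3x^3+\dots$, one finds

$$
R_1=-(10f_4+6f_2^2+k_1^2)\,x^2+\dots,\qquad R_2=-\big(10k_3+4f_2k_1+\tfrac12\rho^2k_1\big)x^3+\dots\tag{13}
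$$

For the sphaleron $k_1>0$, because the equation for $K$ has indicial exponents $1$ and $-2$. Also $f_2>0$, since $f_2=0$ would force $f_4<0$.

At infinity, with $u=x(1-K)$, the equations read

$$
(1-f)''=(1+o(1))(1-f),\qquad u''=(\rho^2+o(1))\,u-\frac{2K(1-f)^2}{x}.
$$

Comparison with exponentials gives $x^{-1}\ln(1-f)\to-1$ and $x^{-1}\ln(1-K)\to-\min(\rho,2)$.

Consequently, for constants $a_0,b_0>0$, the functions

$$
p_1=\frac{\mathrm{arsech}(1-f)}{a_0x},\qquad p_2=\frac{\mathrm{artanh}\,K}{b_0x}
$$

are positive and continuous on $[0,\infty)$. At infinity they tend to $1/a_0$ and $\sigma_-/b_0$.

*Step 5: comparison.* We use the standard sweeping argument. Take $(a_0,b_0)=(\sqrt{3/2},\frac98)$ and suppose that $\sigma=\sup\max(p_1,p_2)$ exceeds $\sigma_+$. Both limits at infinity are below 1, so the supremum is attained at some $x_0\ge0$. The pair of Step 2 with this $\sigma$ satisfies $f\le\bar f$ and $K\le\bar K$ everywhere.

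If $x_0>0$ and $p_1(x_0)=\sigma$, then $f=\bar f$ and $f''\le\bar f''$ at $x_0$. By (11),

$$
0=R_1[f,K]\ge R_1[\bar f,\bar K]>0
$$

at that point, a contradiction. If $p_2(x_0)=\sigma$, then $K=\bar K$, $K'=\bar K'$ and $K''\le\bar K''$ at $x_0$, and $R_2$ gives the same contradiction.

If $x_0=0$, then either $f_2=\bar f_2$, $f_4\le\bar f_4$, $k_1\le\bar k_1$, or $k_1=\bar k_1$, $k_3\le\bar k_3$, $f_2\le\bar f_2$. The contradiction now arises in the leading coefficients (13), which are strictly positive for $(\bar f,\bar K)$ by (11).

This proves the upper bounds in (9). For the lower bounds take $a_0=b_0=1$ and suppose that $\sigma=\inf\min(p_1,p_2)<\sigma_-$. The infimum is then attained and positive. The same argument applies with (12) and all inequalities reversed.

Finally, with $a^2=\frac32\sigma_+^2$, (9) and (10) give

$$
\frac{2f^2}{x^2}\le\frac{a^2}6(1-w)(1+5w)\le\frac{3a^2}{10}=\frac9{20}\sigma_+^2 .\qquad∎
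$$

### 4.2 2HSM

We first locate the instability of the KM sphaleron. Define

$$
\Gamma(m)=3\sigma_+^2+\frac{27}8\,\sigma_+\sqrt{m^2+\frac9{20}\sigma_+^2}\ .\tag{14}
$$

Among the four numbers $m_H^2,m_A^2,m_\pm^2,m_\pm^2$, let $m_0^2$ be the smallest and $\bar m^2$ the mean of the three smallest.

**Theorem 1.** *Let the masses be arbitrary.*

*(a) If $\mu^2\ge\Gamma(\bar m)$, the KM sphaleron has a negative mode in the second doublet, in addition to its usual one, and*

$$
B<E_s(\rho).
$$

*(b) If $\mu^2\le2\sigma_-^2+3\sigma_-m_0$, it has no negative mode in the second doublet.*

*Proof.* The energy is even in $\varphi_2$, so fluctuations of $\varphi_2$ decouple from the others at second order. We use the Pöschl–Teller function $\psi=\tanh(bx)\,\mathrm{sech}^{\nu/b}(bx)$, with $b,\nu>0$. It is positive for $x>0$ and satisfies

$$
-\psi''+\nu^2\psi=(\nu+b)(\nu+2b)\,\mathrm{sech}^2(bx)\,\psi .\tag{15}
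$$

(a) Insert the KM profiles and $L=\epsilon\psi/x$ into (7). Writing $U_t^\dagger C=n_0+i\vec n\cdot\vec\tau$, we have

$$
\mathcal M=K^2L^2\big[m_H^2n_0^2+m_A^2n_3^2+m_\pm^2(n_1^2+n_2^2)\big].
$$

At $t=\pi/2$, the choice $C=1$ makes $n_0$ vanish, and the choice $C=i\tau^a$ makes $n_a$ vanish. Each of the other three components has mean square $\frac13$. We can therefore choose $C$ so that $\langle\mathcal M\rangle=\bar m^2K^2L^2$ at $t=\pi/2$.

Now (8) has the form $E(t)=E_0(t)+2\epsilon^2Q(t)+c\,\epsilon^4$. Here $c$ is constant, $Q$ is continuous, and

$$
Q(\tfrac\pi2)=\int_0^\infty\!dx\,\Big\{\psi'^2+\Big[\frac{2f^2}{x^2}+\bar m^2-(\bar m^2+\mu^2)(1-K^2)\Big]\psi^2\Big\}.
$$

Take $b=\frac98\sigma_+$ and $\nu^2=\bar m^2+\frac9{20}\sigma_+^2$. Lemma 3 and (15) give

$$
Q(\tfrac\pi2)\le\Big[\tfrac9{20}\sigma_+^2+2b^2+3b\nu-\mu^2\Big]\int_0^\infty\mathrm{sech}^2(bx)\,\psi^2\,dx<0,\tag{16}
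$$

because $\frac9{20}+\frac{81}{32}<3$. This is the additional negative mode.

On a small interval around $\pi/2$, $Q$ stays below a negative constant and $E_0\le E_s$. Outside that interval, $E_0$ stays below $E_s$ by a fixed amount. Hence $\max_tE(t)<E_s$ for small $\epsilon\neq0$, and Lemma 2 applies.

(b) Use $\mathcal M\ge m_0^2K^2|\varphi_2|^2$, Kato's inequality $|D\varphi_2|\ge|\nabla|\varphi_2||$, and the lower bound on $K$ in (9). With $\chi=|\varphi_2|$, the part of the energy quadratic in $\varphi_2$ is at least

$$
\int\frac{d^3x}{2\pi}\Big\{|\nabla\chi|^2+\big[m_0^2-(m_0+\sigma_-)(m_0+2\sigma_-)\,\mathrm{sech}^2(\sigma_-x)\big]\chi^2\Big\}.
$$

By (15) with $b=\sigma_-$ and $\nu=m_0$, the corresponding Schrödinger operator has the positive zero mode $\psi/x$. It is therefore non-negative. ∎

Thus the critical value of $\mu^2$ grows linearly with a common mass of the additional scalars. Light scalars favour the instability. We next construct the solutions of lower energy.

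**Theorem 2.** *Let $m_A=m_\pm=m$ and $\mu^2\ge\Gamma(m)$, with $\rho$, $m$ and $m_H$ arbitrary. Then the field equations have two smooth, gauge-inequivalent solutions which are exchanged by parity, have unit relative winding, and have energy*

$$
E_{bs}<E_s(\rho).
$$

*If $m_H\le2m$, each is the highest point of the family (7) through it, and $B\le E_{bs}$.*

*Proof.* Let $(f,K,L)$ be the minimizer of Lemma 1 and $E_{bs}$ its energy. The estimate (16), with $C=1$ and $m$ in place of $\bar m$, shows that $E_{bs}<E_s$. Hence $L\not\equiv0$. The equation for $L$ is

$$
\Delta L=\Big[\frac{2f^2}{x^2}+m^2K^2-\mu^2(1-K^2)+\kappa L^2\Big]L ,
$$

so $L>0$ on all of $\mathbb R^3$ by the strong maximum principle.

Parity, followed by the constant gauge transformation $-1$, maps $(f,K,L)$ to $(f,K,-L)$. The gauge invariant $\varphi_1^\dagger\varphi_2=iKL\hat x_3$ distinguishes the two solutions.

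The doublets $\varphi_1\pm\varphi_2=(\pm L+iK\hat x\cdot\vec\tau)e$ vanish nowhere. Their phase angles are $\vartheta$ and $\pi-\vartheta$, where $\vartheta=\arctan(K/L)$ runs from $0$ to $\pi/2$. The difference of the two angles changes by $\pi$. This is the property that defines the winding bisphalerons with $|k|=1$ in [6,7].

For the last statement, split $E_{bs}=E_g+E_k+E_p$ into its gauge, Higgs kinetic and potential parts, and put $I=\int x^2K^2L^2dx$. Stationarity under rescaling of $x$ gives $E_g=E_k+3E_p$, and (3) gives $E_p\ge2m^2I$.

Along (7) with $C=1$ we have $\mathcal M=K^2L^2(m_H^2\cos^2t+m^2\sin^2t)$. So $E(t)$ is a convex quadratic function of $s^2$, and

$$
E(\tfrac\pi2)-E(0)\ge E_g-2(m_H^2-m^2)I\ge E_k+2(4m^2-m_H^2)I>0 .
$$

The maximum is therefore at $t=\pi/2$, and Lemma 2 gives $B\le E_{bs}$. ∎

We now ask how far the barrier can fall at given masses.

**Theorem 3.** *For all parameters obeying (4),*

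$$
B_1(\rho_*)\le B\le B_1(\rho).\tag{17}
$$

*If $\mu\to\infty$ at fixed masses and fixed $\rho_*\in(0,\rho)$, then $B\to B_1(\rho_*)$. For $m_A=m_\pm$, also $E_{bs}\to E_s(\rho_*)$. The infimum of $B$ over all potentials (1), (4) with given masses is $B_1(0)$.*

*Proof.* Paths with $\varphi_2=0$ give the upper bound. By (3), discarding $\varphi_2$ from any path gives a 1HSM path at mass ratio $\rho_*$ whose energy is no larger. This gives the lower bound, and in the same way $E_{bs}\ge E_s(\rho_*)$.

For the limit, fix a 1HSM path at mass ratio $\rho_*$, and let $\eta>0$. Replace $|\varphi_1|$ by $\gamma(|\varphi_1|)$, keeping the direction of $\varphi_1$. Here $\gamma$ is smooth, $\gamma(u)=u$ for $u\le1$, $0\le\gamma'\le1$ and $\gamma^2\le1+\eta$. This does not raise the energy, and afterwards $d=1-|\varphi_1|^2\ge-\eta$. Set

$$
\varphi_2=\epsilon\,\frac{d}{\sqrt{d+2\eta}}\;e,\qquad \epsilon^2=\frac{\mu^2}\kappa=\frac{\rho^2-\rho_*^2}{2\mu^2}.
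$$

This field vanishes at both ends of the path and outside its ball, so we obtain a 2HSM path.

Since $|d^2/(d+2\eta)-d|\le2\eta$, the second term of (3) is at most $2\rho^2\eta^2$, and it vanishes outside the ball. At fixed $\eta$, the integrals of $|D\varphi_2|^2$ and $\mathcal M$ are $O(\epsilon^2)$ uniformly along the path. Let $\mu\to\infty$, then $\eta\to0$, and then take the infimum over paths. This gives $\limsup B\le B_1(\rho_*)$.

The same choice of $\varphi_2$, applied to a cut-off KM sphaleron at mass ratio $\rho_*$, has the form (5). It gives $\limsup E_{bs}\le E_s(\rho_*)$.

Finally, $B_1$ is non-decreasing, and the maximal energy of each fixed path is continuous in $\rho_*$. Hence $B_1(\rho_*)\to B_1(0)$ as $\rho_*\to0$. ∎

For large $\mu$ the barrier is thus governed by $\rho_*$, which is not the mass of any particle. The published numerical value $E_s(0)\approx3.04$ [7] corresponds to 7.2 TeV, while the KM energy at $M_h=125$ GeV is 9.1 TeV [15]. The classical barrier can therefore lie about 21% below the KM energy with all masses unchanged. This limit requires strong coupling $Z_2$.

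Lastly we turn to the lowest possible masses. By Theorem 2 there is no positive lower bound on any of them. To see which couplings are needed, take $M_h=125$ GeV, $M_W=80.4$ GeV, $v=246$ GeV and $M_H=M_A=M_\pm=M$. Then $Z_1=0.258$ and $Z_4=Z_5=0$. The largest tree-level $s$-wave amplitude for scalar scattering at high energy is [16]

$$
a_{\max}=\frac1{16\pi}\Big[\tfrac32(Z_1+Z_2)+\sqrt{\tfrac94(Z_1-Z_2)^2+4Z_3^2}\Big].
$$

The following points satisfy all the hypotheses of Theorem 2. The entries are evaluations of the closed formulas above.

| $M$ (GeV) | $\Gamma(m)$ | $\mu^2$ | bound (4) on $Z_2$ | $Z_2$ | $Z_3$ | $a_{\max}$ |
|---|---|---|---|---|---|---|
| 70 | 6.71 | 6.75 | 8.05 | 8.1 | 1.60 | 0.49 |
| 100 | 7.77 | 7.8 | 10.75 | 11 | 2.00 | 0.67 |
| 125 | 8.71 | 9 | 14.32 | 15 | 2.44 | 0.91 |
| 145 | 9.49 | 9.5 | 15.95 | 16 | 2.72 | 0.97 |

All four points obey the unitarity bound $a_{\max}\le1$. Only the first obeys the stricter convention $a_{\max}\le\frac12$. In the third row all five Higgs bosons weigh 125 GeV. For the potential of [7], equal neutral masses must exceed $5.585M_W\approx450$ GeV.

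Conversely, Theorem 1(b) and (4) show that for $\rho\le2$ a negative mode in the second doublet requires

$$
M_h+3\min(M_H,M_A,M_\pm)<v\sqrt{Z_2}.\tag{18}
$$

Unitarity implies $Z_2\le16\pi/3$, or $Z_2\le8\pi/3$ in the stricter convention. For $M_h=125$ GeV, the lightest additional scalar must then lie *below* 294 GeV, or 196 GeV respectively.

## 5 Conclusions

We have proved that winding bisphalerons with lower energy than the KM sphaleron exist for every custodially symmetric mass spectrum, in the explicit domain $\mu^2\ge\Gamma(m)$ of stable potentials. For arbitrary spectra the barrier lies strictly below the KM energy when $\mu^2\ge\Gamma(\bar m)$. The heavy Higgs boson required in [6–9] is therefore a feature of the parameter regions explored there. At the observed Higgs mass, vacuum stability and unitarity instead place an upper bound on the mass at which the second doublet can destabilize the sphaleron.

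We have not proved that no path passes below the bisphaleron. The corresponding statement has not been proved for the KM sphaleron of the 1HSM either [17]. If that statement is accepted at mass ratio $\rho_*$, Theorem 3 shows that $E_{bs}-B\to0$ for large $\mu$.

The analysis is classical and assumes $\theta_W=0$. The examples need a large self-coupling of the second doublet, so loop corrections may shift the thresholds. We do not claim that they pass collider constraints; in particular, a light charged scalar with $Z_3\approx2$ changes the rate of $h\to\gamma\gamma$ appreciably. A natural next step is to test the criterion with finite-temperature potentials, where a negative mass term for the second doublet occurs in two-step phase transitions [12].
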